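# One Scalar Control Steers Any Number of Viscoelastic Swimmers in a 3D Stokes Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ three-dimensional bodies of arbitrary smooth shapes, made of nonlinear Kelvin–Voigt materials and immersed in a Stokes fluid. Their deformations are unknowns of the problem, and all hydrodynamic interactions are retained. The only control is one real function of time, shared by all the bodies. It is either the ambient pressure, in which case the bodies carry no actuator, or the intensity of an active stress confined to an arbitrarily small part of each body. We prove that, for a nonempty open set of designs, an arbitrarily small control makes the $N$ bodies track any prescribed positions and orientations with any precision, and brings them to rest exactly at the final configuration. The prescribed motion only has to keep a given gap between the bodies and to be run slowly enough. For an open dense set of designs, we prove exact controllability between any two configurations in which the bodies are far enough apart. Finally, we show that slowness is unavoidable.

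## 1. Introduction

### 1.1 Context

Most of the control theory of microswimmers is kinematic: the shape is the control, and the Stokes equations convert shape changes into rigid displacements [21]. Controllability has been proved in this framework for assemblies of spheres [1, 2] and for ciliated bodies [20]. Lohéac and Munnier [14] treated general three-dimensional bodies. They showed that small shape changes allow a swimmer to track any trajectory, and that four generic elementary deformations are enough.

A real swimmer does not choose its shape. It exerts forces, and its shape results from their balance with the elastic and hydrodynamic stresses. In [14, §1.2], this coupled model is described as the more realistic one and is left aside. If all internal forces are available, it reduces to the kinematic model, because the force can be read off from the desired deformation. The question is what can be done with few forces. Purcell [18] observed that one kinematic degree of freedom produces no locomotion, whereas a flexible oar swims with a single drive. The question is especially pressing for artificial swimmers, which are usually powered by a global signal that all of them receive at once.

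Propulsion by a single drive has been analysed for elastic filaments [11], for links or beads joined by springs [13, 17, 19], and for a pair of spheres one of which is elastic [16]. It has been observed for shells driven by the ambient pressure [5]. In [13] the driving frequency selects the swimming direction, and [12] proposes a way of addressing magnetic bead–spring swimmers independently. The controllability theorems that we know for elastic swimmers concern one articulated swimmer with several controls [3, 7]. We know of none for a three-dimensional elastic body coupled to the Stokes equations, nor for several such bodies sharing one input.

We prove here that, in the fully coupled nonlinear model, one scalar input controls the $6N$ position and orientation coordinates of $N$ interacting bodies, for every $N$ and all shapes.

### 1.2 Modeling

#### Kinematics

Let $B_1,\dots,B_N\subset\mathbf R^3$ be bounded domains with smooth connected boundaries $\Sigma_i$. We denote by $B$ their disjoint union and by $\Sigma$ its boundary. The state is the deformation $y\in X:=H^3(B)^3$, and body $i$ occupies $y(B_i)$.

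An element $q=(R_i,\mathbf r_i)_{i\le N}$ of the group $\mathcal G:={\rm SE}(3)^N$ is identified with the deformation $x\in B_i\mapsto R_ix+\mathbf r_i$. We call $q$ a *placement* if the closed bodies are pairwise disjoint, and we denote by $Q$ the set of placements. We write $Q_h$ for the set of placements whose bodies are at mutual distances at least $h>0$. For large $L$, we write $Q^L$ for the set of those with $|\mathbf r_i-\mathbf r_j|\ge L$ whenever $i\ne j$. If $N=1$, all these sets equal ${\rm SE}(3)$.

We only deal with deformations close to $Q$ in $X$. They are $C^1$ embeddings, and the fluid domain $\mathcal F_y:=\mathbf R^3\setminus y(\bar B)$ is connected. The Green strain is $E(y):=(\nabla y^*\nabla y-{\rm Id})/2$, and its derivative in a direction $\varphi$ is $e_y(\varphi):={\rm sym}(\nabla y^*\nabla\varphi)$. We set $e(\varphi):={\rm sym}\nabla\varphi$.

#### The Flow

The viscosity of the fluid is normalized to $1$. For $v\in H^{1/2}(\Sigma)^3$, let $(\mathbf u_v,P_v)$ be the solution, with $\mathbf u_v\in L^6$ and $\nabla\mathbf u_v,P_v\in L^2$, of
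$$-\Delta\mathbf u_v+\nabla P_v=0,\quad \nabla\cdot\mathbf u_v=0\quad\text{in }\mathcal F_y,\qquad \mathbf u_v\circ y=v\quad\text{on }\Sigma .$$
With $\mathbb T(\mathbf u,P):=2e(\mathbf u)-P\,{\rm Id}$ and the normal $\mathbf n$ pointing into the bodies, the hydrodynamic forces are given by
$$g_y(v,\varphi):=2\int_{\mathcal F_y}e(\mathbf u_v):e(\mathbf u_\varphi)=\int_{y(\Sigma)}\mathbb T(\mathbf u_v,P_v)\mathbf n\cdot\mathbf u_\varphi .$$

#### Dynamics

The second Piola–Kirchhoff stress in the bodies is
$$S=\partial_EW(x,E)+\mathbb D(x,E)\dot E+a(t)\,\mathbb M(x,E),$$
where the real function $a$ is the control. The stored energy $W$, the viscosity tensor $\mathbb D$ and the symmetric matrix $\mathbb M$ are smooth functions of $x\in\bar B$ and of $E$ near $0$, with $\partial_EW(x,0)=0$. We set
$$C(x):=\partial_E^2W(x,0),\qquad D(x):=\mathbb D(x,0),\qquad M(x):=\mathbb M(x,0).$$
We assume that $C(x)$ and $D(x)$ are symmetric positive definite operators on symmetric matrices, for all $x\in\bar B$.

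Inertia is neglected. The balance of forces in the bodies and across their boundaries reads
$$\int_BS:e_y(\varphi)\,dx+g_y(\dot y,\varphi)=0\qquad\text{for all }\varphi\in H:=H^1(B)^3. \tag{1.1}$$
Let $\rho=(\rho_i)$ be $N$ rigid vector fields of $\mathbf R^3$, and let $\rho\circ y$ equal $\rho_i\circ y$ on $B_i$. Then $e_y(\rho\circ y)=0$, so (1.1) contains the equations
$$\theta_\rho(y)\dot y=0,\qquad\text{where }\theta_\rho(y)z:=g_y(\rho\circ y,z). \tag{1.2}$$
They say that each body is free of net force and torque, as in [14].

#### Actuation

We call $(C,D,M)$ the *design* of the system. Our hypotheses involve only the design, and our conclusions hold for every nonlinear law having that design. We consider two convex classes of designs.

* **Ambient pressure.** A pressure $a(t)$ imposed at infinity adds $a(t)$ times the variation of the volume $\int_B\det\nabla y$ to the balance of forces. This corresponds to $\mathbb M=\det({\rm Id}+2E)^{1/2}({\rm Id}+2E)^{-1}$. The class $\mathcal D_{\rm pr}$ consists of the designs with $M={\rm Id}$.
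* **Localized muscles.** Let $U\subset B$ be any open set meeting every $B_i$. The class $\mathcal D_U$ consists of the designs in which $M$ is compactly supported in $U$.

From now on, $\mathcal D$ is either class. *Open* refers to the uniform norm, and *dense* to the $C^\infty$ topology.

### 1.3 Main results

Let $C_\gamma$ be the Banach space of continuous functions $f$ on $[0,\infty)$ with $\sup_t e^{\gamma t}|f(t)|<\infty$. The first statement describes the dynamics near the states of rest.

**Proposition 1.1.** *In a neighborhood of $Q$ in $X$, equation (1.1) is equivalent to*
$$\dot y=f_0(y)+a(t)f_1(y), \tag{1.3}$$
*where $f_0,f_1$ are smooth vector fields and $f_0=0$ on $Q$. For every $q\in Q$ there is $\gamma>0$ such that, for $(y(0),a)$ near $(q,0)$ in $X\times C_\gamma$, the solution is global and $\dot y\in C_\gamma(X)$ depends smoothly on $(y(0),a)$. Moreover, $y(t)$ converges as $t\to\infty$ to a placement $\Phi(y(0),a)$.*

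Our main result is the following.

**Theorem 1.2 (Tracking).** *Let $N$, the shapes $B_i$ and the gap $h>0$ be arbitrary. There is a nonempty open set of designs in $\mathcal D$ with the following property. For every continuous path $\bar q:[0,1]\to Q_h$, every $\varepsilon>0$ and every sufficiently large $T$, there is a control $a\in C_c^\infty(0,T)$ with $\sup|a|<\varepsilon$ such that the solution starting from $\bar q(0)$ is global and satisfies*
$$\sup_{t\ge0}\big\|y(t)-\bar q(\min(t/T,1))\big\|_X<\varepsilon,\qquad \lim_{t\to\infty}y(t)=\bar q(1). \tag{1.4}$$

For instance, $N$ passive balls of suitable materials can be made to perform any collective motion in $Q_h$ by modulating the surrounding pressure. If we only ask to reach a target, no special material is needed.

**Theorem 1.3 (Generic controllability).** *Let $N$ and the shapes $B_i$ be arbitrary. For every design in an open dense subset of $\mathcal D$, there is $L$ with the following property. For all $q_0,q_1\in Q^L$ and $\varepsilon>0$, there is $a\in C_c^\infty(0,\infty)$ with $\sup|a|<\varepsilon$ such that the solution starting from $q_0$ is global and converges to $q_1$. In particular, a single body of any shape is generically controllable on the whole of ${\rm SE}(3)$.*

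In [14], tracking is achieved in any prescribed time. This is impossible with one force, however large it is. A maximal speed was found in [19] for swimmers with a passive elastic joint, and the phenomenon is general.

**Proposition 1.4 (Speed limit).** *Assume that $\int_BM:e(\varphi)\neq0$ for some $\varphi\in H$, and let $K\subset Q$ be compact. There are $\kappa,\varepsilon_0>0$ such that, for any continuous control, a solution which stays within distance $\varepsilon\le\varepsilon_0$ of $K$ on $[0,T]$ satisfies $\|y(T)-y(0)\|_X\le\kappa\varepsilon(1+T)$.*

The proofs go as follows. A small pulse of the control produces no net displacement at first order. At second order, each frequency $\omega$ in the pulse contributes a displacement $V(\omega)$, obtained by evaluating the curvature of Shapere and Wilczek [21] on the linear response of the bodies.

The main difficulty is that one cannot change the sign of $V(\omega)$, since it is quadratic in the control. We therefore need materials for which the vectors $V(\omega)$ point in all $6N$-dimensional directions, at all placements simultaneously. We construct materials in which the control excites one principal mode, weakly coupled to shear modes supported in disjoint patches near the surface. The patches have different relaxation rates, so different frequencies address them differently. A Runge-type approximation then replaces the pressure by a localized muscle. Finally, we pass from this example to generic designs by analyticity, following the scheme of [14].

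### 1.4 Outline of the paper

Section 2 studies the hydrodynamic operators of $N$ bodies. Section 3 computes the displacement produced by a small pulse. Section 4 shows how to concatenate pulses and constructs the materials. The main results are proved in Section 5, and Section 6 lists some open questions. The appendices contain the classical facts that we use and three technical lemmas.

## 2. Hydrodynamic Operators

When working at a placement $q$, we express the vectors attached to body $i$ in the frame of this body. The tangent space $T_qQ$ then becomes
$$\mathcal R:=\{x\in B_i\mapsto\boldsymbol\Omega_i\times x+\mathbf v_i\},$$
which is the Lie algebra of $\mathcal G$. The form $g_q$ depends only on the relative placements $p(q):=(q_i^{-1}q_j)_{i\ne j}$.

Let $\mathcal P_h$ be the closure of $p(Q_h)$ in the product of copies of the one-point compactification of ${\rm SE}(3)$. It is compact. A point $p\in\mathcal P_h$ partitions the bodies into clusters, two bodies being in the same cluster when their relative placement is finite. Within a cluster, the gaps are at least $h$. We define $\mathbf u_v$, $P_v$ and $g_p$ by immersing each cluster alone in its own fluid. We write $p=\infty$ when all the bodies are isolated.

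**Lemma 2.1.** *For $p\in\mathcal P_h$, the map $v\mapsto(\nabla\mathbf u_v,P_v)|_\Sigma$ is a classical pseudodifferential operator of order one. For every $s\in\mathbf R$, it depends continuously on $p$ as an operator from $H^s(\Sigma)$ to $H^{s-1}(\Sigma)$.*

*Proof.* For one body this is fact (F2) of Appendix A. Let $\mathcal U_j\varphi$ be the flow around body $j$ alone, with boundary datum $\varphi|_{\Sigma_j}$, and superpose these flows in each cluster. The boundary value of the superposition is $({\rm Id}+\mathcal J_p)\varphi$, where $\mathcal J_p$ records on each $\Sigma_i$ the flows generated by the other bodies.

These flows are smooth away from their own body and decay with all their derivatives. Hence $\mathcal J_p$ is smoothing and continuous in $p$. The same holds for the operators recording their gradients and pressures.

If $({\rm Id}+\mathcal J_p)\varphi=0$, the superposition vanishes in the fluid. Then $\mathcal U_i\varphi$ extends across body $i$, by minus the sum of the other flows of its cluster, to a finite-energy Stokes flow in $\mathbf R^3$. It therefore vanishes, and $\varphi=0$. By the Fredholm alternative, ${\rm Id}+\mathcal J_p$ is invertible on every $H^s(\Sigma)$. The flow $\mathbf u_v$ is the superposition associated with $\varphi=({\rm Id}+\mathcal J_p)^{-1}v$, and the lemma follows. ∎

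The form $g_p$ is an inner product on $H^{1/2}(\Sigma)^3$. Let $\pi_p$ be the orthogonal projection onto $\mathcal R$. For $\rho\in\mathcal R$ we have $g_p(\rho,v)=\int_\Sigma\tau_{p,\rho}\cdot v$, where the traction $\tau_{p,\rho}$ is smooth on $\Sigma$ and continuous in $p$. So $\pi_p$ extends to distributions.

We define two antisymmetric bilinear maps with values in $\mathcal R$:
$$\Gamma_p(v,z):=\pi_p\big[(v\cdot\nabla)\mathbf u_z-(z\cdot\nabla)\mathbf u_v\big],\qquad F_p(v,z):=\Gamma_p(v-\pi_pv,\,z-\pi_pz).$$
The map $F_p$ is the curvature of [21]. It depends only on the traces of $v$ and $z$ modulo $\mathcal R$. By Lemma 2.1,
$$|\Gamma_p(v,z)|+|F_p(v,z)|\le\kappa\|v\|_{H^s(\Sigma)}\|z\|_{H^{1-s}(\Sigma)}\qquad(0\le s\le1), \tag{2.1}$$
and both maps are continuous in $p$ for these norms. Since $\mathcal P_h$ is compact, we obtain the following property.

**(W)** If $v_k\rightharpoonup0$ in $L^2(\Sigma)$, then $\pi_pv_k$, $\Gamma_p(z,v_k)$ and $F_p(z,v_k)$ tend to $0$, uniformly for $p\in\mathcal P_h$ and $z$ in a compact subset of $H^1(\Sigma)$.

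Let $\mathcal T$ be the space of smooth vector fields tangent to $\Sigma$. For one body, the next lemma expresses the known fact that tangential boundary velocities can generate every rigid velocity; see [9].

**Lemma 2.2.** *For every $p\in\mathcal P_h$, we have $\pi_p(\mathcal T)=\mathcal R$.*

*Proof.* We may assume that there is one cluster, and we work in a fixed frame. We first prove the following claim: a harmonic, divergence-free field $\mathbf w$ in the fluid, smooth up to the boundary, vanishing at infinity and equal to a constant $\mathbf w_i$ on the boundary of each body $i$, is zero.

Otherwise, choose $i$ with $|\mathbf w_i|>0$ maximal. The nonconstant harmonic function $\mathbf w\cdot\mathbf w_i$ attains its maximum at every boundary point of body $i$. By Hopf's lemma, $\partial_{\mathbf n}\mathbf w\cdot\mathbf w_i\ne0$ at all these points. But the tangential derivatives of $\mathbf w$ vanish there, so $\partial_{\mathbf n}\mathbf w\cdot\mathbf n=\nabla\cdot\mathbf w=0$. This is a contradiction at a point where $\mathbf n$ is parallel to $\mathbf w_i$, and the claim is proved.

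Now let $\rho\in\mathcal R$ be orthogonal to $\pi_p(\mathcal T)$. This means that $\tau_{p,\rho}$ is normal to the boundary. On the boundary of body $i$ we have $\nabla(\mathbf u_\rho-\rho_i)=\mathbf k\otimes\mathbf n$ for some vector $\mathbf k$, and $\mathbf k\cdot\mathbf n=0$ by incompressibility. The traction is $\mathbf k-P_\rho\mathbf n$, so $\mathbf k=0$. Thus $\operatorname{curl}\mathbf u_\rho=2\boldsymbol\Omega_i$ on this boundary.

The claim applied to $\operatorname{curl}\mathbf u_\rho$ shows that this field vanishes, and so do all the $\boldsymbol\Omega_i$. The claim then applies to $\mathbf u_\rho$ itself and gives $\rho=0$. ∎

## 3. Response to a Small Pulse

On $H$ we introduce the forms
$$c(v,\varphi):=\int_BCe(v):e(\varphi),\qquad d(v,\varphi):=\int_BDe(v):e(\varphi),\qquad b(\varphi):=\int_BM:e(\varphi),$$
and $\hat g_p(v,\varphi):=g_p(v-\pi_pv,\varphi-\pi_p\varphi)$. All of them are defined on $H/\mathcal R$, where $c$ and $d$ are coercive by Korn's inequality. We extend them, as well as $F_p$, complex-linearly in each argument.

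For $\omega\in\mathbf R$ and $p\in\mathcal P_h$, the Lax–Milgram theorem gives a unique complex $z=z(\omega,p)$, modulo $\mathcal R$, such that
$$c(z,\varphi)+i\omega\,(d+\hat g_p)(z,\varphi)=-b(\varphi)\qquad\text{for all }\varphi . \tag{3.1}$$
It satisfies $\|z\|\le\kappa/(1+|\omega|)$. We set
$$V(\omega,p):=\omega\,F_p(\operatorname{Im}z,\operatorname{Re}z)=\tfrac{i\omega}{2}F_p(\bar z,z)\in\mathcal R. \tag{3.2}$$

By (2.1), $V$ is bounded and continuous on $\mathbf R\times\mathcal P_h$. It is even in $\omega$. The inverse of a bounded operator is an analytic function of that operator. Hence, for fixed $\omega$, $V$ depends continuously on the design in the uniform norm, uniformly in $p$, and it is real analytic along every segment of designs.

A *pulse* is a function $w\in C_c^\infty(0,\infty)$. With $\hat w(\omega):=\int w(t)e^{-i\omega t}dt$, we set
$$Z_w(p):=\frac1{2\pi}\int_{\mathbf R}|\hat w(\omega)|^2\,V(\omega,p)\,d\omega .$$
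We also write $Z_w(q)$ for $Z_w(p(q))\in T_qQ$.

**Proposition 3.1.** *The vector field $Z_w$ is smooth on $Q$. As $\delta\to0$, locally uniformly in $q\in Q$, the solution starting from $q$ with control $\delta w$ stays within $O(\delta)$ of $q$, and*
$$\Phi(q,\delta w)=q+\delta^2Z_w(q)+O(\delta^3).$$

*Proof.* By Proposition 1.1, $y=q+\delta v+\delta^2v_2+O(\delta^3)$ uniformly in time, and the time derivative has the corresponding expansion in $C_\gamma(X)$. Write $p=p(q)$. At first order, (1.1) gives
$$(d+g_p)(\dot v,\varphi)+c(v,\varphi)+w(t)\,b(\varphi)=0,\qquad v(0)=0 .$$
Taking $\varphi\in\mathcal R$ shows that $\pi_pv=0$. Since $y(\infty)\in Q$, the vector $v(\infty)$ lies in $\mathcal R$, so $v(\infty)=0$. It follows that $v$ decays exponentially and that $v_2(\infty)\in\mathcal R$. Extending $v$ by zero for $t<0$, we also get $\hat v(\omega)=\hat w(\omega)z(\omega,p)$ modulo $\mathcal R$.

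At second order, (1.2) gives $\theta_\rho(q)\dot v_2+(D\theta_\rho(q)v)\dot v=0$ for all $\rho$. By Lemma A.1, this means that $\pi_p\dot v_2=\pi_p[(v\cdot\nabla)\mathbf u_{\dot v}]$. We integrate in time. The symmetric part of the right-hand side is an exact derivative, with integral zero. Therefore
$$v_2(\infty)=\frac12\int_0^\infty F_p(v,\dot v)\,dt=\frac1{4\pi}\int_{\mathbf R}|\hat w|^2\,i\omega\,F_p(\bar z,z)\,d\omega=Z_w(p),$$
by Plancherel's theorem. The field $Z_w$ is smooth because $\Phi$ is. ∎

**Lemma 3.2.** *For every $\omega_0>0$, the function $V(\omega_0,\cdot)$ is a uniform limit on $\mathcal P_h$ of functions $Z_w$.*

*Proof.* Fix a nonzero $\chi\in C_c^\infty(0,1)$, and let $w_n$ be $\chi(t/n)\cos(\omega_0t)$ normalized in $L^2$. The probability measures $|\hat w_n|^2d\omega/2\pi$ concentrate at $\pm\omega_0$. We conclude because $V$ is bounded, continuous and even in $\omega$, and $\mathcal P_h$ is compact. ∎

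## 4. Control Problem

### 4.1 From vector fields to trajectories

A *plan* starting from $q_0\in Q$ consists of pulses $w_1,\dots,w_k$ (repetitions allowed), a subdivision $0=s_0<\dots<s_k=1$, and continuous functions $t_1,\dots,t_k\ge0$ of a parameter $\tau$ in a closed Euclidean ball.

For each $\tau$, the plan defines a curve $\gamma_\tau:[0,1]\to Q$ starting from $q_0$. On $[s_{j-1},s_j]$, this curve runs at a constant rate through the flow of $Z_{w_j}$ for a duration $t_j(\tau)$. We require all these flows to exist in $Q$.

The plan *attains* $q_1$ if every continuous map that is uniformly close enough to $\tau\mapsto\gamma_\tau(1)$ takes the value $q_1$. If a plan attains $q_1$ and another plan starting from $q_1$ attains $q_2$, we can concatenate them. We freeze the first parameter at a value for which the endpoint is $q_1$, and obtain a plan attaining $q_2$.

**Lemma 4.1.** *Suppose that a plan starting from $q_0$ attains $q_1$, and let $\varepsilon>0$. For every sufficiently large $T$, there are $\tau$ and $a\in C_c^\infty(0,T)$ with $\sup|a|<\varepsilon$ such that the solution starting from $q_0$ is global, converges to $q_1$, and satisfies $\|y(t)-\gamma_\tau(\min(t/T,1))\|_X<\varepsilon$ for all $t$.*

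*Proof.* Divide each $[s_{j-1},s_j]$ into $n$ equal intervals. To each of them, assign the pulse $(t_j(\tau)/n)^{1/2}w_j$.

Suppose first that the system relaxes completely after each pulse. By Proposition 3.1, the successive placements are obtained by iterating maps of the form
$$q\mapsto q+\frac{t_j(\tau)}nZ_{w_j}(q)+O(n^{-3/2}).$$
This is a consistent one-step scheme for the flows defining $\gamma_\tau$. It converges to $\gamma_\tau$ as $n\to\infty$, uniformly in $\tau$. Each pulse has size $O(n^{-1/2})$ and moves the state by $O(n^{-1/2})$. Fix $n$ large.

Now start each pulse at time $Ts$, where $s$ is the left end of its interval. As $T\to\infty$, the delays between pulses tend to infinity. By Proposition 1.1 and induction on the $kn$ pulses, the solution is global, and each of its pieces converges to the corresponding piece above, uniformly in $\tau$.

For $T$ large, $\tau\mapsto y(\infty)$ is therefore a continuous map into $Q$, as close as required to $\tau\mapsto\gamma_\tau(1)$. It takes the value $q_1$. ∎

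### 4.2 Building a controllable design

We say that continuous maps $V_1,\dots,V_m:\mathcal P_h\to\mathcal R$ are *positively spanning* if, for every $p$, each element of $\mathcal R$ is a nonnegative combination of the $V_j(p)$. Equivalently, $\max_j\xi\cdot V_j(p)>0$ for all $p$ and all unit vectors $\xi$. By compactness, this property survives small uniform perturbations. It also survives the multiplication of each $V_j$ by a positive constant.

**Proposition 4.2.** *For every $h>0$, there are a design in $\mathcal D$ and an integer $m$ such that $V(1,\cdot),\dots,V(m,\cdot)$ are positively spanning.*

We use two elementary tools. First, every $\zeta\in\mathcal T$ has a smooth divergence-free extension to $\bar B$, namely
$$\mathcal E\zeta:=\operatorname{curl}\big(\chi(\varrho)\,\varrho\;\zeta\times\nabla\varrho\big).$$
Here $\varrho$ is the signed distance to $\Sigma$, the field $\zeta$ is extended constantly along the normals, and $\chi$ is a cut-off function equal to $1$ near $0$. Fields with disjoint supports have extensions with disjoint supports.

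Second, only countably many directions can be normal to $\Sigma$ on a set of positive area. We can thus choose orthonormal coordinates $x_1,x_2,x_3$ such that each of the linear forms $\ell=x_\mu$ and $\ell=x_\mu\pm x_\nu$ ($\mu\neq\nu$) has a nonzero tangential gradient almost everywhere on $\Sigma$. The image of the surface measure under $\ell$ is then absolutely continuous. By the Riemann–Lebesgue lemma,
$$e^{ik\ell}\rightharpoonup0\quad\text{weakly-}*\text{ in }L^\infty(\Sigma)\text{ as }|k|\to\infty. \tag{4.1}$$

The next lemma provides the principal mode. Its proof uses short surface waves, in the spirit of Taylor's swimming sheet [23].

**Lemma 4.3.** *There are a smooth field $z_0$ on $\bar B$ with $\nabla\cdot z_0=3$, and fields $\zeta_1,\dots,\zeta_m\in\mathcal T$, such that the maps $p\mapsto F_p(z_0,\zeta_j)$ are positively spanning.*

*Proof.* For $\zeta\in\mathcal T$, consider the tangent fields
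$$\alpha_k:=\frac1k\sum_{\mu=1}^3\sin(kx_\mu)\nabla_\Sigma x_\mu,\qquad \beta_k(\zeta):=\zeta\sum_{\mu=1}^3\cos(kx_\mu).$$
Both converge weakly to $0$ in $L^2(\Sigma)$. Up to terms that are $O(1/k)$,
$$(\alpha_k\cdot\nabla)\beta_k=-\zeta\sum_{\mu,\nu}\sin(kx_\mu)\sin(kx_\nu)\,\nabla_\Sigma x_\mu\cdot\nabla_\Sigma x_\nu,$$
$$(\beta_k\cdot\nabla)\alpha_k=\sum_{\mu,\nu}\cos(kx_\mu)\cos(kx_\nu)\,(\zeta\cdot\nabla_\Sigma x_\nu)\nabla_\Sigma x_\nu .$$
We have $\sum_\mu|\nabla_\Sigma x_\mu|^2=2$ and $\sum_\nu(\zeta\cdot\nabla_\Sigma x_\nu)\nabla_\Sigma x_\nu=\zeta$. By (4.1), the two expressions converge weakly to $-\zeta$ and $\zeta/2$ respectively.

For tangent fields, $\Gamma_p$ involves only tangential derivatives. Hence (W) gives $\Gamma_p(\alpha_k,\beta_k)\to-\frac32\pi_p\zeta$, uniformly in $p$.

Let ${\rm id}$ be the field $x\mapsto x$. In $F_p({\rm id}+\alpha_k,\beta_k)$, all the other terms tend to zero uniformly in $p$. Indeed, $\Gamma_p({\rm id}-\pi_p{\rm id},\beta_k)\to0$ by (W). Each remaining term pairs $\pi_p\alpha_k$ or $\pi_p\beta_k$, which tend to $0$, with a field bounded in $L^2(\Sigma)$, so (2.1) applies. Therefore
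$$F_p\big({\rm id}+\alpha_k,\beta_k(\zeta)\big)\longrightarrow-\tfrac32\pi_p\zeta\qquad\text{uniformly on }\mathcal P_h .$$

By Lemma 2.2 and compactness, there are finitely many fields in $\mathcal T$ whose images under $\pi_p$ span $\mathcal R$ for every $p$. Add their opposites to the list. For $k$ large, take $z_0:={\rm id}+\mathcal E\alpha_k$, and take as $\zeta_j$ the images of the listed fields under $\beta_k$. ∎

*Proof of Proposition 4.2.* In Steps 1 to 3, we work with the problem obtained by deleting $\hat g_p$ from (3.1). We denote its solution by $z^0(\omega)$, which does not depend on $p$. We denote by $V^0(\omega,p)$ the corresponding vector (3.2), in which $F_p$ is kept.

**Step 1 (modes with disjoint supports).** Let $z_0$ and $\zeta_1,\dots,\zeta_m$ be given by Lemma 4.3. The Cauchy matrix $\big(1/(l^2+j^2)\big)_{1\le j,l\le m}$ is invertible. So there are $\zeta_l'\in\mathcal T$ with
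$$\sum_{l=1}^m\frac{\zeta'_l}{l^2+j^2}=\zeta_j\qquad(j=1,\dots,m).$$
Let $\chi_1,\dots,\chi_m$ be smooth $2\pi$-periodic functions with mean $1$ and pairwise disjoint supports. By (4.1), $\chi_l(kx_1)\zeta_l'\rightharpoonup\zeta_l'$ in $L^2(\Sigma)$. Set $v_l:=\mathcal E(\chi_l(kx_1)\zeta_l')$, with $k$ large. The fields $v_l$ are smooth and divergence-free, and their supports are pairwise disjoint. By (W), the maps
$$G_j(p):=\sum_{l=1}^m\frac{F_p(z_0,v_l)}{l^2+j^2}\qquad(j=1,\dots,m)$$
are uniformly close to $F_p(z_0,\zeta_j)$. They are therefore positively spanning.

**Step 2 (the material, for $M={\rm Id}$).** Choose a smooth function $\lambda>0$ on $\bar B$ that equals $l$ on the support of $v_l$, for each $l$. Set $\Xi:=\sum_le(v_l)$. For a symmetric matrix $\eta$, let
$$\eta^\circ:=\eta-\tfrac13(\operatorname{tr}\eta)\,e(z_0)(x).$$
Define $D$ and $C$ by
$$D\eta:\eta':=\tfrac13\operatorname{tr}\eta\operatorname{tr}\eta'+\eta^\circ:\eta'^\circ,$$
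$$C\eta:\eta':=\tfrac13\operatorname{tr}\eta\operatorname{tr}\eta'+\lambda\,\eta^\circ:\eta'^\circ-\tfrac\delta3\big(\operatorname{tr}\eta\;\Xi:\eta'^\circ+\operatorname{tr}\eta'\;\Xi:\eta^\circ\big).$$
These tensors are smooth and symmetric. They are positive definite, uniformly for small $\delta\geq0$.

Fix $\omega$ and consider
$$\tilde z:=z_0+\delta\sum_{l=1}^m\frac{v_l}{l+i\omega}.$$
Its strain $\eta=e(\tilde z)$ satisfies $\operatorname{tr}\eta=3$ and $(\lambda+i\omega)\eta^\circ=\delta\,\Xi$. Consequently, for every $\eta'$,
$$(C+i\omega D)\eta:\eta'=(1+i\omega)\operatorname{tr}\eta'-\tfrac\delta3(\Xi:\eta^\circ)\operatorname{tr}\eta'=\big(1+i\omega+O(\delta^2)\big)\operatorname{tr}\eta' .$$
Since $b(\varphi)=\int_B\operatorname{tr}e(\varphi)$, coercivity gives $z^0(\omega)=-\tilde z/(1+i\omega)+O(\delta^2)$ in $H/\mathcal R$. Inserting this in (3.2) with $\omega=j$, we find
$$V^0(j,p)=\delta\,\frac{j^2}{1+j^2}\,G_j(p)+O(\delta^2),$$
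uniformly in $p$. We fix $\delta>0$ so small that the maps $V^0(j,\cdot)$ are positively spanning.

**Step 3 (localizing the actuator).** This step is needed only for $\mathcal D=\mathcal D_U$. By uniform approximation, we may assume that $C$ and $D$ are polynomial on each $B_i$, while keeping the conclusion of Step 2.

Let $\Lambda M$ be the $m$-tuple of the traces on $\Sigma$, modulo $\mathcal R$, of the fields $z^0(1),\dots,z^0(m)$ associated with the actuator $M$. The map $\Lambda$ is real-linear. By (2.1), it suffices to show that $\Lambda\,{\rm Id}$ lies in the $H^{1/2}$-closure of $\{\Lambda M: M\in C_c^\infty(U)\}$. We use the Hahn–Banach theorem.

A continuous real functional on the space of such $m$-tuples has the form $\operatorname{Re}\sum_j\ell_j$, where $\ell_j$ is complex-linear and acts on the $j$-th trace. Let $\psi_j$ solve
$$c(\psi_j,\varphi)+ij\,d(\psi_j,\varphi)=\ell_j(\varphi|_\Sigma)\qquad\text{for all }\varphi .$$
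Taking $\varphi=z^0(j)$, we see that the value of the functional at $\Lambda M$ is
$$-\int_BM:e(\psi),\qquad\text{where }\psi:=\operatorname{Re}\sum_j\psi_j .$$

Inside $B$, each $\psi_j$ solves a homogeneous elliptic system with analytic coefficients. So $\psi$ is real analytic in $B$, by (F3). If the functional vanishes for all $M\in C_c^\infty(U)$, then $e(\psi)=0$ in $U$. Since $U$ meets every $B_i$, we get $e(\psi)=0$ in $B$. The functional then vanishes at $\Lambda\,{\rm Id}$, as required.

**Step 4 (restoring the drag of the fluid).** We now have a design $(C,D,M)\in\mathcal D$ for which the maps $V^0(j,\cdot)$ are positively spanning. For $s>0$, consider the design $(C/s,D/s,M)\in\mathcal D$. The corresponding solution of (3.1) is $sz^s$, where
$$c(z^s,\varphi)+i\omega(d+s\hat g_p)(z^s,\varphi)=-b(\varphi).$$
The forms $\hat g_p$ are uniformly bounded, so $z^s\to z^0$ as $s\to0$, uniformly in $p$. Thus $s^{-2}V(j,\cdot)\to V^0(j,\cdot)$ uniformly, and any small $s$ gives the required design. ∎

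## 5. Proofs of the Main Results

#### Proof of Proposition 1.1

This proof uses only Lemma 2.1 and Appendix A, where the space of loads $Y$ is defined. For $T'\in H^2(B)^{3\times3}$, the functional $\varphi\mapsto\int_BT':\nabla\varphi$ belongs to $Y$. Since $H^2(B)$ is an algebra of continuous functions, Lemma A.1 shows that (1.1) has the form
$$G(y)\dot y+k_0(y)+a\,k_1(y)=0,$$
with smooth maps $G$ into $\mathcal L(X,Y)$ and $k_0,k_1$ into $Y$.

At $q\in Q$, the operator $G(q)$ is given by the form $d+g_q$, which is coercive on $H$. By Lemma A.2 it is an isomorphism from $X$ onto $Y$. So is $G(y)$ for $y$ near $q$. This gives (1.3). We have $f_0=0$ on $Q$ and $Df_0(q)=-A$, where $(d+g_q)(Av,\cdot)=c(v,\cdot)$.

The bounded operator $A$ vanishes on $\mathcal R$ and takes its values in $X_q:=\{v\in X:\pi_{p(q)}v=0\}$. We claim that its spectrum on $X_q$ lies in the open right half-plane. Let $\operatorname{Re}s\ge0$, and let $f$ belong to the complexification of $X_q$. The equation $(s+A)v=f$ reads
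$$c(v,\varphi)+s(d+g_q)(v,\varphi)=(d+g_q)(f,\varphi).$$
The left-hand side is coercive on $\{v\in H:\pi_{p(q)}v=0\}$. So there is a unique solution in this space, for test functions in the same space. Both sides vanish for $\varphi\in\mathcal R$, so the equation holds for all $\varphi$. Lemma A.2 then gives $v\in X$. This proves the claim, and hence $\|e^{-tA}\|\le\kappa e^{-2\gamma t}$ on $X_q$ for some $\gamma>0$.

Near $q$, use the coordinates $y=\psi(\xi)+z$, where $\psi$ parametrizes $Q$ with $\psi(0)=q$, and $z\in X_q$. Equation (1.3) becomes
$$(\dot\xi,\dot z)=f(\xi,z)z+a\,f'(\xi,z),\qquad f(0,0)z=(0,-Az),$$
with smooth $f$ and $f'$. Take as unknowns $\dot\xi\in C_\gamma$ and $z$ with $z,\dot z\in C_\gamma$. The equation and the initial condition for $z$ define a smooth map of the unknowns and of $(\xi(0),z(0),a)$. Its derivative at the origin with respect to the unknowns is
$$(\dot\xi,z)\mapsto(\dot\xi,\ \dot z+Az,\ z(0)).$$
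This is an isomorphism onto $C_\gamma\times C_\gamma\times X_q$, by Duhamel's formula. The implicit function theorem gives the solution and its smooth dependence on the data. Since $z(t)\to0$, the limit of $y(t)$ lies in $Q$. ∎

#### Proof of Theorem 1.2

The designs for which $V(1,\cdot),\dots,V(m,\cdot)$ are positively spanning form an open set, which is nonempty by Proposition 4.2. Fix one of them. By Lemma 3.2, there are pulses whose vector fields $Z_1,\dots,Z_m$ positively span $T_qQ$ at every $q\in Q_h$.

Let $q_*\in Q_h$, and work in a chart of $Q$ centered at $q_*$. Write each basis vector and its opposite as nonnegative combinations of the $Z_j(q_*)$. This yields continuous, positively homogeneous functions $t_j\ge0$ on $\mathbf R^{6N}$ such that $\sum_jt_j(\tau)Z_j(q_*)=\tau$.

Consider the plan starting from $q$ with durations $t_j(\tau)$, for $|\tau|\le r$. If $|q|\le r/4$, its curves stay within $O(r)$ of $q_*$, and its endpoint is $q+\tau+O(r^2)$. For $r$ small, Brouwer's theorem shows that it attains every $q'$ with $|q'|\le r/4$. So $q_*$ has a neighborhood in which any point is attained from any other by a plan staying within $\varepsilon/4$ of $q_*$.

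Subdivide $[0,1]$ into intervals on each of which $\bar q$ stays in one such neighborhood. Concatenate the corresponding plans, each being run on its own interval. The resulting plan starts from $\bar q(0)$ and attains $\bar q(1)$, and all its curves stay within $\varepsilon/2$ of $\bar q$. Lemma 4.1, applied with $\varepsilon/2$, gives (1.4). ∎

#### Proof of Theorem 1.3

Let $\Delta_*$ be the design given by Proposition 4.2 for $h=1$. Choose $6N$ frequencies $\omega_j$ such that the vectors $V(\omega_j,\infty)$ form a basis of $\mathcal R$ for this design. Their determinant is a continuous function of the design. On the segment from any design to $\Delta_*$, it is analytic and not identically zero, so it has finitely many zeros. It is therefore nonzero on an open dense subset of $\mathcal D$.

Fix a design in this subset. By Lemma 3.2, there are pulses $w_1,\dots,w_{6N}$ such that the vectors $Z_j^\infty:=Z_{w_j}(\infty)$ form a basis of $\mathcal R$. The map
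$$\Psi(\tau):=\exp(\tau_1Z_1^\infty)\cdots\exp(\tau_{6N}Z_{6N}^\infty)$$
is a local diffeomorphism at some $\tau^0$ with positive entries.

Let $g\in\mathcal G$. By Lemma B.1, the element $g':=\Psi(\tau^0)^{-1}g$ is a finite product of elements $\exp(tZ_j^\infty)$ with $t\ge0$. The map $\tau\mapsto\Psi(\tau)g'$ sends a small closed ball around $\tau^0$ diffeomorphically onto a neighborhood of $g$. By Brouwer's theorem, some smaller neighborhood of $g$ is contained in the image of every continuous map that is uniformly close enough to it. Finitely many of these smaller neighborhoods cover a given compact neighborhood $\mathcal N$ of the identity.

Now use these finitely many sequences of pulses and durations as plans starting from $q\in Q^L$. The fields $Z_{w_j}$ are bounded on $Q_1$ and converge to $Z_j^\infty$ uniformly on $Q^L$ as $L\to\infty$, by continuity at $p=\infty$. So for $L$ large, the flows exist in $Q_1$. By Grönwall's inequality, the curves $q^{-1}\gamma_\tau$ converge to those of the left-invariant fields $Z_j^\infty$, uniformly in $q$ and $\tau$. Hence, for $L$ large, every $qg$ with $q\in Q^L$ and $g\in\mathcal N$ is attained by a plan starting from $q$.

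Finally, $Q^L$ is path-connected. Indeed, one can first dilate the points $\mathbf r_i$, and then use a large dilate of a path in the connected space of $N$ distinct points of $\mathbf R^3$. Subdivide a path from $q_0$ to $q_1$ so that consecutive points differ by right multiplication by an element of $\mathcal N$. Concatenate the corresponding plans and apply Lemma 4.1. ∎

#### Proof of Proposition 1.4

The function $\ell(y):=\int_BM:E(y)$ vanishes on $Q$. At $q\in Q$, its derivative along $f_1$ is
$$b(f_1(q))=-(d+g_q)(f_1(q),f_1(q))<0,$$
because $b\ne0$. Near $K$, we can therefore define a smooth projection $\Pi$ onto $\{\ell=0\}$ along the flow lines of $f_1$. It satisfies $D\Pi\,f_1=0$, and $\Pi(q)=q$ for $q\in Q$.

Within distance $\varepsilon\leq\varepsilon_0$ of $K$, the derivative $D\Pi$ is bounded, $\Pi(y)-y=O(\varepsilon)$ and $f_0(y)=O(\varepsilon)$. Thus, whatever the control,
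$$\frac d{dt}\Pi(y)=D\Pi(y)f_0(y)=O(\varepsilon).$$
Integrating over $[0,T]$ gives the estimate. ∎

## 6. Conclusion

When the shape results from a balance of forces, the number of controls needed to steer $N$ microswimmers is one, for every $N$. The ambient pressure can serve as this control. The price is a bound on the speed, which no choice of amplitude can remove.

Our materials are heterogeneous and anisotropic, they have internal viscosity, and in Theorem 1.2 they depend on the gap $h$. We do not know whether a homogeneous isotropic body of generic shape can be steered by the pressure alone. The purely elastic case $D=0$ also remains open, as does generic controllability when the bodies are close to each other.

## Appendix A. Stokes Problem and Elliptic Regularity

We use the following classical facts.

**(F1)** [6, 8] Let $\mathcal F$ be a smooth connected exterior domain, and let $W_0^{-1}$ be the dual of the space of fields with $\mathbf u\in L^6$, $\nabla\mathbf u\in L^2$ and zero trace. The map
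$$(\mathbf u,P)\mapsto(-\Delta\mathbf u+\nabla P,\ \nabla\cdot\mathbf u,\ \mathbf u|_{\partial\mathcal F})$$
is an isomorphism from $\{\mathbf u\in L^6,\nabla\mathbf u\in L^2\}\times L^2$ onto $W_0^{-1}\times L^2\times H^{1/2}$. By elliptic regularity, it is also an isomorphism from $\{\mathbf u\in L^6,\nabla\mathbf u\in H^2\}\times H^2$ onto $(W_0^{-1}\cap H^1)\times H^2\times H^{5/2}$. Solutions of the homogeneous equations decay at infinity with all their derivatives.

**(F2)** [10] Consider the Stokes system outside a smooth body, or the system $\nabla\cdot(\mathsf Ae(v))=0$ in $B$, where $\mathsf A$ is a smooth complex symmetric tensor with positive definite real part. The map from the Dirichlet datum to the boundary values of the gradient (and of the pressure) is a classical pseudodifferential operator of order one.

**(F3)** [15] Solutions of a homogeneous elliptic system with real analytic coefficients are real analytic in the interior.

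Let $Y$ be the Banach space of the functionals
$$\varphi\in H\mapsto\int_Bf\cdot\varphi+\int_\Sigma k\cdot\varphi,\qquad f\in H^1(B)^3,\quad k\in H^{3/2}(\Sigma)^3 .$$
The next lemma follows the change of variables of [14, §3] and the domain differentiation of [22].

**Lemma A.1.** *The map $y\mapsto g_y\in\mathcal L(X,Y)$ is smooth near $Q$. For $q\in Q$ and $v,z\in X$,*
$$(D\theta_\rho(q)v)z=-g_q\big(\rho\circ q,\ (v\cdot\nabla)\mathbf u_z\big).$$

*Proof.* Use a bounded linear extension operator to extend $(y-q)\circ q^{-1}$ to a field $\vartheta\in H^3(\mathbf R^3)^3$ supported in a fixed ball. For $y$ near $q$, the map $\Theta={\rm Id}+\vartheta$ is a $C^1$ diffeomorphism taking $\mathcal F_q$ onto $\mathcal F_y$.

Pull the Stokes system back by $\Theta$. Its coefficients are analytic functions of $\nabla\vartheta$, which lies in the algebra $H^2$. We obtain a smooth family of bounded operators between the second pair of spaces in (F1), and the operator at $y=q$ is invertible. So the pulled-back solution depends smoothly on $y$. So does the pulled-back traction, which belongs to $H^{3/2}(\Sigma)^3$. This proves the first assertion.

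Now let $y=q+sv$, so that $\Theta={\rm Id}+s\tilde v$ with $\tilde v$ the extension of $v$. Let $\mathbf U_s$ be the pulled-back velocity with boundary datum $z$. The Eulerian derivative of the flow at $s=0$ is
$$\mathbf u'=\partial_s\mathbf U_s|_{s=0}-(\tilde v\cdot\nabla)\mathbf u_z .$$
It is a finite-energy Stokes flow in $\mathcal F_q$. Its boundary value is $-(v\cdot\nabla)\mathbf u_z$, because the trace of $\mathbf U_s$ does not depend on $s$.

The stress is symmetric and divergence-free, and $\rho_i$ is rigid. Hence $\theta_\rho(y)z$ is the sum over $i$ of the integrals of $\mathbb T(\mathbf u_z,P_z)\mathbf n\cdot\rho_i$ over fixed surfaces in the fluid, the $i$-th of which encloses body $i$ only. Differentiating this expression replaces $\mathbf u_z$ by $\mathbf u'$, which gives the formula. ∎

**Lemma A.2.** *Let $q\in Q$ and $\operatorname{Re}s\ge0$, and let $\mathsf A$ be as in (F2). If $v\in H$ and the functional $\varphi\mapsto\int_B\mathsf Ae(v):e(\varphi)+s\,g_q(v,\varphi)$ belongs to $Y$, then $v\in X$. Here all spaces are complexified.*

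*Proof.* The Dirichlet problem for $\nabla\cdot(\mathsf Ae(\cdot))$ is coercive and has smooth coefficients. After subtracting an element of $X$ with zero trace, we may assume that $\nabla\cdot(\mathsf Ae(v))=0$ in $B$.

The trace of $v$ then solves an equation $\mathcal Lv=k$ with $k\in H^{3/2}(\Sigma)^3$. Here $\mathcal L$ is the sum of the Dirichlet-to-traction operator of the solid and $s$ times that of the fluid. By (F2) and Lemma 2.1, it is a classical pseudodifferential operator of order one. By Korn's inequality and the positivity of $g_q$, it satisfies Gårding's inequality on $H^{1/2}(\Sigma)^3$, so it is elliptic. Thus $v|_\Sigma\in H^{5/2}(\Sigma)^3$, and Dirichlet regularity gives $v\in X$. ∎

## Appendix B. Semigroups of Rigid Displacements

The following lemma is a special case of a theorem of Bonnard, Jurdjevic, Kupka and Sallet [4]. We include a proof for completeness.

**Lemma B.1.** *If $Z_1,\dots,Z_{6N}$ is a basis of the Lie algebra of $\mathcal G$, then the semigroup $\mathcal S$ generated by the elements $\exp(tZ_j)$, $t\ge0$, equals $\mathcal G$.*

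*Proof.* The interior $I$ of $\mathcal S$ is a nonempty semigroup. Its projection on ${\rm SO}(3)^N$ is an open subsemigroup of a compact connected group, and is therefore the whole group. So $I$ contains all the translations by vectors $\mathbf v+\eta\in\mathbf R^{3N}$ with $|\eta|<r$, for some $\mathbf v$ and $r>0$. It also contains the translations by their positive integer multiples.

Let $R^1={\rm Id},R^2,R^3,R^4$ be the four diagonal matrices of ${\rm SO}(3)$, acting on all the factors. Their squares are ${\rm Id}$ and their sum is zero. Choose $g_\mu\in I$ with rotation part $R^\mu$. If $T_\xi$ is the translation by $\xi$, then $g_\mu T_\xi g_\mu$ is the translation by $R^\mu\xi+\mathbf c_\mu$, for a fixed vector $\mathbf c_\mu$.

Multiply these four elements, taking $\xi=k(\mathbf v+\eta)$ for $\mu=1$ and $\xi=k\mathbf v$ otherwise. We find that $I$ contains the translation by $k\eta+\sum_\mu\mathbf c_\mu$. For $k$ large, this vector vanishes for some $|\eta|<r$. Thus $\mathcal S$ contains a neighborhood of the identity, and $\mathcal S=\mathcal G$ by connectedness. ∎

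## References

1. F. Alouges, A. DeSimone, L. Heltai, A. Lefebvre-Lepot and B. Merlet. Optimally swimming Stokesian robots. *Discrete Contin. Dyn. Syst. Ser. B* 18 (2013), 1189–1215.
2. F. Alouges, A. DeSimone and A. Lefebvre. Optimal strokes for low Reynolds number swimmers: an example. *J. Nonlinear Sci.* 18 (2008), 277–302.
3. R. Attanasi, M. Zoppello and G. Napoli. Controllability and displacement analysis of a three-link elastic microswimmer: a geometric control approach. arXiv:2502.18286.
4. B. Bonnard, V. Jurdjevic, I. Kupka and G. Sallet. Transitivity of families of invariant vector fields on the semidirect products of Lie groups. *Trans. Amer. Math. Soc.* 271 (1982), 525–535.
5. A. Djellouli, P. Marmottant, H. Djeridi, C. Quilliet and G. Coupier. Buckling instability causes inertial thrust for spherical swimmers at all scales. *Phys. Rev. Lett.* 119 (2017), 224501.
6. G. P. Galdi. *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed. Springer, 2011.
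7. L. Giraldi and J.-B. Pomet. Local controllability of the two-link magneto-elastic micro-swimmer. *IEEE Trans. Automat. Control* 62 (2017), 2512–2518.
8. V. Girault and A. Sequeira. A well-posed problem for the exterior Stokes equations in two and three dimensions. *Arch. Rational Mech. Anal.* 114 (1991), 313–333.
9. T. Hishida, A. L. Silvestre and T. Takahashi. A boundary control problem for the steady self-propelled motion of a rigid body in a Navier–Stokes fluid. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 1507–1541.
10. G. C. Hsiao and W. L. Wendland. *Boundary Integral Equations*. Springer, 2008.
11. E. Lauga. Floppy swimming: viscous locomotion of actuated elastica. *Phys. Rev. E* 75 (2007), 041916.
12. T. Lequy and A. M. Menzel. Magnetically driven elastic microswimmers: exploiting hysteretic collapse for autonomous propulsion and independent control. arXiv:2601.07370.
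13. J. Levillain, F. Alouges, A. DeSimone, A. Choudhary, S. Nambiar and I. Bochert. A bi-directional low-Reynolds-number swimmer with passive elastic arms. arXiv:2403.10556.
14. J. Lohéac and A. Munnier. Controllability of 3D low Reynolds swimmers. arXiv:1202.5923; *ESAIM Control Optim. Calc. Var.* 20 (2014), 236–268.
15. C. B. Morrey and L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. *Comm. Pure Appl. Math.* 10 (1957), 271–290.
16. B. Nasouri, A. Khot and G. J. Elfring. An elastic two-sphere swimmer in Stokes flow. arXiv:1611.05847.
17. E. Passov and Y. Or. Dynamics of Purcell's three-link microswimmer with a passive elastic tail. *Eur. Phys. J. E* 35 (2012), 78.
18. E. M. Purcell. Life at low Reynolds number. *Amer. J. Phys.* 45 (1977), 3–11.
19. S. Ramasamy and R. L. Hatton. Optimal gaits for drag-dominated swimmers with passive elastic joints. arXiv:2010.01121.
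20. J. San Martín, T. Takahashi and M. Tucsnak. A control theoretic approach to the swimming of microscopic organisms. *Quart. Appl. Math.* 65 (2007), 405–424.
21. A. Shapere and F. Wilczek. Geometry of self-propulsion at low Reynolds number. *J. Fluid Mech.* 198 (1989), 557–585.
22. J. Simon. Domain variation for drag in Stokes flow. In *Control Theory of Distributed Parameter Systems and Applications*, Lecture Notes in Control and Inform. Sci. 159, Springer, 1991, 28–42.
23. G. I. Taylor. Analysis of the swimming of microscopic organisms. *Proc. R. Soc. Lond. A* 209 (1951), 447–461.
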